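\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Total integrals of Ablowitz-Segur solutions]{A short proof of the total integral formulas for Ablowitz-Segur solutions of the inhomogeneous Painlev\'e II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kokocki's formulas for the principal value integrals of the real and purely imaginary Ablowitz-Segur solutions of the inhomogeneous second Painlev\'e equation. The value of the integral is read off from a Wronskian that compares the associated linear problem at $x$ and at $-x$, and all the decay that is needed comes from one $L^2$ estimate. No parametrices, special functions or known asymptotics of the solutions are used. In the imaginary case we also find the integral itself, and not only its exponential.
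\end{abstract}

\maketitle

\section{Introduction}

The solutions of the second Painlev\'e (PII) equation
\begin{equation}\label{PII}
u''(x)=xu(x)+2u^3(x)-\alpha
\end{equation}
are meromorphic functions, labelled by the Stokes multipliers $(s_1,s_2,s_3)$ of an associated linear system or, equivalently, of a Riemann-Hilbert (RH) problem (see \cite{FN}, \cite{FIKN}). Let $u(\,\cdot\,;\alpha,k)$ be the solution with the multipliers
\begin{equation}\label{stokes}
s_1=-\sin(\pi\alpha)-ik,\qquad s_2=0,\qquad s_3=-\sin(\pi\alpha)+ik.
\end{equation}
It is called a \emph{real Ablowitz-Segur (AS) solution} if
\begin{equation}\label{real}
-1/2<\alpha<1/2,\qquad -\cos(\pi\alpha)<k<\cos(\pi\alpha),
\end{equation}
and a \emph{purely imaginary AS solution} if $\alpha,k\in i\R$. We refer to these as the real case and the imaginary case. The asymptotics of the AS solutions as $x\to\pm\infty$ can be found in \cite{IK} and \cite{DH}.

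For $\alpha=0$, the integrals of these solutions over the real line were computed by Baik, Buckingham, DiFranco and Its \cite{BBDI}. Kokocki \cite{Kok} extended their formulas to $\alpha\neq0$, and his result was applied in \cite{DK} to the modified Korteweg-de Vries equation. Integrals of tritronqu\'ee and tronqu\'ee solutions were evaluated in \cite{Miller} and \cite{DXZ}. More recently, Iorgov, Lisovyy, Tamarin and Zhuravlov \cite{ILTZ} obtained connection formulas for the primitive of a generic solution. They start from Kapaev's asymptotic formulas, and their genericity assumptions exclude $s_2=0$. Our purpose is to give a short proof of the two main theorems of \cite{Kok}.

\begin{theorem}\label{th-real}
Every real Ablowitz-Segur solution satisfies
\begin{equation}\label{wz1}
\lim_{x\to+\infty}\int_{-x}^xu(y;\alpha,k)\,dy=\frac12\ln\left(\frac{\cos(\pi\alpha)+k}{\cos(\pi\alpha)-k}\right).
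\end{equation}
\end{theorem}

\begin{theorem}\label{th-imag}
Every purely imaginary Ablowitz-Segur solution satisfies
\begin{equation}\label{wz2}
\lim_{x\to+\infty}\exp\left(\int_{-x}^xu(y;\alpha,k)\,dy\right)=\frac{\cos(\pi\alpha)+k}{(\cos^2(\pi\alpha)-k^2)^{1/2}}.
\end{equation}
\end{theorem}

The argument also shows that \eqref{wz1} holds in the imaginary case, with the principal branch of the logarithm (see Remark \ref{rem-branch}).

The proof in \cite{Kok} carries out the nonlinear steepest descent analysis of the RH problem twice, for $x\to+\infty$ and for $x\to-\infty$, with Bessel and parabolic cylinder parametrices. We avoid computing either limit. The $\alpha/x$ tail of $u$ is odd, so the linear problems with the potentials $u(x)$ and $-u(-x)$ have the same long-range part. Their Wronskian, corrected by the tail of the total integral, is therefore almost constant for large $x$. Letting the spectral parameter tend to zero then gives the value of the integral. Only crude bounds are needed for this, and they follow from Cauchy's theorem and the Cauchy-Schwarz inequality. From the theory of the PII equation we use just the RH problem and the Lax pair that define $u$. In particular, the absence of real poles and the convergence of the integral are proved along the way.

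Several ingredients are not new. The idea of recovering $\exp\int u$ from the Lax pair at $\lambda=0$ is taken from \cite{BBDI} and \cite{Kok}; its counterpart for integrable potentials is classical in scattering theory (see e.g.\ \cite{FHMP}). Our $L^2$ estimate is a quantitative form of the vanishing lemma (see \cite{FZ}, \cite[Lemma 1]{DH}). For $\alpha=0$, an operator norm estimate was used in \cite{Ber} to exclude poles. The identity \eqref{weyl} is the Lagrange identity familiar from Weyl's theory.

\medskip
\noindent\textbf{Outline.} Section 2 puts the RH problem in scalar form. Section 3 contains the $L^2$ estimate and its consequences, and Section 4 treats the limit $\lambda\to0$. The theorems are proved in Section 5.

\medskip
\noindent\textbf{Notation and terminology.} We fix $\alpha,k$ as in one of the two cases and put
\[
u:=u(\,\cdot\,;\alpha,k),\quad c:=\cos(\pi\alpha)>0,\quad \beta:=|\re\alpha|<1/2,\quad \theta(\lambda,x):=i(4\lambda^3/3+x\lambda).
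\]
The variable $x$ is real, and a prime denotes $\partial_x$. We write $\C_+$ for the open upper half-plane, $\|\cdot\|$ for the norm of $L^2(\R,d\lambda)$ and $f^*(\lambda):=\overline{f(-\bar\lambda)}$. The inequality $A\lesssim B$ means that $A\le CB$ with $C$ depending only on $\alpha$ and $k$. Finally,
\[
\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2:=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\section{Scalar form of the RH problem for the PII equation}

The rays $\gamma_j:=\{\arg\lambda=(2j-1)\pi/6\}$, $j=1,3,4,6$, cut the plane into the right, upper, left and lower sectors $\Omega_1$, $\Omega_u$, $\Omega_4$, $\Omega_d$. Let
\[
S_j:=\begin{pmatrix}1&0\\s_j&1\end{pmatrix},\qquad S_{j+3}:=\begin{pmatrix}1&-s_j\\0&1\end{pmatrix},\qquad j=1,3.
\]
We recall what it means that $u$ has the Stokes multipliers \eqref{stokes} (see \cite[Chapters 4, 5 and 11]{FIKN}; our normalization is that of \cite[Section 2]{DH}). If $x$ is not a pole of $u$, then exactly one $2\times2$ matrix function $\Phi(\lambda)=\Phi(\lambda,x)$ has the following properties.
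\begin{itemize}
\item[(A1)] The restrictions $\Phi_1,\Phi_u,\Phi_4,\Phi_d$ of $\Phi$ to the four sectors are holomorphic, and continuous up to the boundary except at $0$. On $\gamma_1,\gamma_3,\gamma_4,\gamma_6$, respectively,
\[
\Phi_u=\Phi_1S_1,\qquad\Phi_4=\Phi_uS_3,\qquad\Phi_d=\Phi_4S_4,\qquad\Phi_1=\Phi_dS_6.
\]
\item[(A2)] $\Phi(\lambda)=O(|\lambda|^{-\beta})$ as $\lambda\to0$.
\item[(A3)] $Y(\lambda):=\Phi(\lambda)e^{\theta\sigma_3}=I+Y_1(x)\lambda^{-1}+O(\lambda^{-2})$ as $\lambda\to\infty$.
\end{itemize}
Moreover, $\det\Phi=1$, $u=2(Y_1)_{12}$, the expansion (A3) is locally uniform in $x$, and $\Phi$ solves the Lax pair $\partial_\lambda\Phi=\cA\Phi$, $\Phi'=\cU\Phi$, where
\begin{equation}\label{lax}
\cA:=-i(4\lambda^2+x+2u^2)\sigma_3-(4\lambda u+\alpha/\lambda)\sigma_2-2u'\sigma_1,\qquad \cU:=-i\lambda\sigma_3-u\sigma_2.
\end{equation}

Note that $\sigma_2S_j\sigma_2=S_{j+3}$, that $\bar s_3=s_1$ in the real case and that $\bar s_3=-s_1$ in the imaginary case. Hence uniqueness gives the usual symmetries
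\begin{equation}\label{sym}
Y(-\lambda)=\sigma_2Y(\lambda)\sigma_2,\qquad
Y^*=\begin{cases}\sigma_3Y\sigma_3&\text{in the real case},\\ Y&\text{in the imaginary case},\end{cases}
\end{equation}
where the star acts on each entry. In particular, $u(x)$ is real in the first case and purely imaginary in the second.

We shall work with the scalar functions $a_\pm:=Y_{22}\mp iY_{12}$. The first symmetry in \eqref{sym} gives
\begin{equation}\label{rows}
(1,\pm i)\,\Phi(\lambda)=\left(e^{-\theta}a_\pm(-\lambda),\ \pm ie^{\theta}a_\pm(\lambda)\right).
\end{equation}
Let $\Delta:=(\Omega_1\cup\Omega_4)\cap\overline{\C_+}$. By (A1), $\Phi_u$ extends to a function $\hat\Phi$ that is holomorphic in $\C_+$ and continuous on $\overline{\C_+}\setminus\{0\}$. It equals $\Phi S_1$ in the right part of $\Delta$ and $\Phi S_3^{-1}$ in the left part. Therefore
\begin{equation}\label{rows2}
(1,\pm i)\,\hat\Phi(\lambda)=\left(e^{-\theta}b_\pm(\lambda),\ \pm ie^{\theta}a_\pm(\lambda)\right),
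\end{equation}
where
\begin{equation}\label{jump}
b_\pm(\lambda):=\begin{cases}a_\pm(-\lambda),&\lambda\in\Omega_u,\\ a_\pm(-\lambda)\pm r(\lambda)e^{2\theta}a_\pm(\lambda),&\lambda\in\Delta,\end{cases}
\end{equation}
and $r(\lambda):=k-i\sin(\pi\alpha)\operatorname{sgn}(\re\lambda)$ equals $is_1$ on the right and $-is_3$ on the left. Thus $a_\pm$ and $b_\pm$ are holomorphic in $\C_+$. Since
\[
\re\theta(\xi+i\eta,x)=-\eta\,(4\xi^2-4\eta^2/3+x),
\]
the function $e^{2\theta}$ is bounded in $\Delta$ for each fixed $x$.

\begin{lemma}\label{lem-basic}
We have $a_\pm^*=a_\pm$ in the real case and $a_\pm^*=a_\mp$ in the imaginary case. In both cases
\begin{gather}
a_+(\lambda)a_-(-\lambda)+a_-(\lambda)a_+(-\lambda)=2,\label{det}\\
a_\pm'=\pm ua_\pm-i\lambda(a_\pm-a_\mp),\label{ode}
\end{gather}
and there is a function $h(x)$ such that
\begin{equation}\label{exp}
a_\pm(\lambda)=1+\frac{i(h\mp u)}{2\lambda}+O(\lambda^{-2})\quad\text{as }\lambda\to\infty,\qquad h'=-u^2.
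\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{sym}, and \eqref{det} from \eqref{rows} and $\det\Phi=1$. The equation \eqref{ode} follows from \eqref{rows} and $\Phi'=\cU\Phi$, because
\begin{equation}\label{eig}
(1,\pm i)\,\sigma_2=\mp(1,\pm i),\qquad(1,\pm i)\,\sigma_3=(1,\mp i).
\end{equation}
The expansion is (A3), with $h:=-2i(Y_1)_{22}$. Finally, \eqref{ode} gives $(a_++a_-)'=u(a_+-a_-)$. Integrating over a pole-free interval and comparing the coefficients of $\lambda^{-1}$, we get $h'=-u^2$.
\end{proof}

\section{Estimates of the functions $a_\pm$, $b_\pm$ and $u$}

\subsection{The $L^2$ estimate}
Let $\cH$ be the space of functions that are holomorphic in $\C_+$, continuous on $\overline{\C_+}\setminus\{0\}$, and of order $O(|\lambda|^{-\beta})$ at zero and $O(\lambda^{-1})$ at infinity. It contains $a_\pm-1$ and is invariant under $q\mapsto q^*$. As $\beta<1/2$, every $q\in\cH$ has finite norm, and the origin does not contribute when Cauchy's theorem is applied to a product of two such functions. Cauchy's formula and the Cauchy-Schwarz inequality give
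\begin{equation}\label{point}
|q(\lambda)|^2\le\frac{\|q\|^2}{4\pi\im\lambda},\qquad q\in\cH,\ \lambda\in\C_+.
\end{equation}
We orient $\Gamma:=\gamma_3\cup\gamma_1$ from left to right and define
\[
\Lambda(f):=\int_\Gamma re^{2\theta}f\,d\lambda,\qquad
\omega(x):=\begin{cases}(1+|x|)^{1/4},&x\le0,\\(1+x)^{-1/2},&x\ge0.\end{cases}
\]

\begin{lemma}\label{lem-airy}
We have $|\Lambda(1)|\lesssim\omega(x)^2$ and $|\Lambda(q)|\lesssim\omega(x)\|q\|$ for $q\in\cH$.
\end{lemma}

\begin{proof}
By the symmetry $\lambda\mapsto-\bar\lambda$ it is enough to consider $\gamma_1$. Put $x_+:=\max(x,0)$ and $L:=\frac12\max(-x,0)^{1/2}$. We replace $\gamma_1$ by the segment $[0,L]$ followed by the ray $\lambda=L+te^{i\pi/6}$, $t>0$. On the segment $|e^{2\theta}|=1$, and on the ray
\[
2\re\theta=-x_+t-4\sqrt3Lt^2-8t^3/3\le-x_+t-t^3.
\]
Hence, using the Cauchy-Schwarz inequality on the segment and \eqref{point} on the ray,
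\[
|\Lambda(1)|\lesssim L+\int_0^\infty e^{-x_+t-t^3}dt,\qquad
|\Lambda(q)|\lesssim\Big(L^{1/2}+\int_0^\infty e^{-x_+t-t^3}\frac{dt}{\sqrt t}\Big)\|q\|.
\]
The two integrals are $\lesssim(1+x_+)^{-1}$ and $\lesssim(1+x_+)^{-1/2}$, respectively.
\end{proof}

\begin{proposition}\label{prop-l2}
The function $u$ has no real poles, and
\begin{equation}\label{l2}
\|a_\pm-1\|\lesssim\omega(x),\qquad|u(x)|+|h(x)|\lesssim\omega(x)^2,\qquad x\in\R.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{l2} when $x$ is not a pole, since a meromorphic function is unbounded near its poles. Let $p:=a_\pm-1$. For every $q\in\cH$,
\begin{equation}\label{weak}
\int_\R p(-\lambda)q(\lambda)\,d\lambda=\mp\Lambda(a_\pm q).
\end{equation}
Indeed, the integral can be moved through $\Delta$ to $\Gamma$. There $p(-\lambda)=b_\pm-1\mp re^{2\theta}a_\pm$ by \eqref{jump}, and $\int_\Gamma(b_\pm-1)q\,d\lambda=0$ by Cauchy's theorem in $\Omega_u$.

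We first take $q=p^*$ in \eqref{weak}. Moving $\Lambda(pp^*)$ back to the real line, we obtain
\[
\|p\|^2=\mp\Lambda(p^*)\mp J,\qquad J:=\int_\R r(\lambda)e^{2\theta}p(\lambda)\overline{p(-\lambda)}\,d\lambda.
\]
In the real case $|J|\le\rho\|p\|^2$, where $\rho:=|r|=(k^2+\sin^2(\pi\alpha))^{1/2}<1$ by \eqref{real}. In the imaginary case $r^*=-r$, so the substitution $\lambda\mapsto-\lambda$ shows that $\bar J=-J$; we then put $\rho:=0$. Taking real parts, we get in both cases
\[
(1-\rho)\|p\|^2\le|\Lambda(p^*)|\lesssim\omega(x)\|p\|,
\]
which is the first inequality in \eqref{l2}.

Next we take $q=i\kappa/(\lambda+i\kappa)$ with $\kappa>0$. The left side of \eqref{weak} is then $2\pi\kappa\,p(i\kappa)$. Letting $\kappa\to\infty$ and using \eqref{exp}, we find that $\pi(h\mp u)=\mp\Lambda(1)\mp\Lambda(p)$. By Lemma \ref{lem-airy}, $|h\mp u|\lesssim\omega(x)^2$ for both signs.
\end{proof}

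\begin{lemma}\label{lem-axis}
Let $f$ be one of the functions $a_\pm$, $b_\pm$, and let $\kappa>0$, $x\in\R$. Then $|f(i\kappa,x)|\lesssim1+\kappa^{-1/2}\omega(x)$. In the imaginary case $|f(i\kappa,x)|\lesssim1$.
\end{lemma}

\begin{proof}
The inequality \eqref{point} for $f/(\lambda+i\kappa)\in\cH$ reads
\[
|f(i\kappa)|^2\le\frac\kappa\pi\int_\R\frac{|f(\lambda)|^2}{\lambda^2+\kappa^2}\,d\lambda.
\]
By \eqref{jump}, $|f(\lambda)|\lesssim|a_\pm(\lambda)|+|a_\pm(-\lambda)|$ on $\R$, so the first bound follows from \eqref{l2}. In the imaginary case $a_\pm^*=a_\mp$ turns \eqref{det} into $|a_+|^2+|a_-|^2=2$ on $\R$, which gives the second bound.
\end{proof}

\subsection{Convergence of the integral}
From now on we write $v(x):=\int_{-x}^xu(y)\,dy$.

\begin{proposition}\label{prop-conv}
The limit $v_\infty:=\lim_{x\to+\infty}v(x)$ exists and is finite.
\end{proposition}

\begin{proof}
We claim that
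\begin{equation}\label{decay}
u(x)=O(|x|^{-1/4}),\qquad u'(x)=O(|x|^{1/4}),\qquad x\to\pm\infty.
\end{equation}
By \eqref{PII}, the function $H:=(u')^2-xu^2-u^4+2\alpha u$ satisfies $H'=-u^2$, so $H-h$ is constant. As $x\to+\infty$, \eqref{l2} gives $u=O(x^{-1})$ and $H=O(1)$, whence $u'=O(1)$. For $x\le-1$, since $u$ is real or purely imaginary, \eqref{l2} gives
\[
|u'|^2+|u|^2(|x|-|u|^2)\le|H-2\alpha u|\lesssim|x|^{1/2},\qquad\int_x^0|u|^2dy=|h(x)-h(0)|\lesssim|x|^{1/2}.
\]
By the first inequality, the continuous function $|u|^2-|x|/2$ has no zeros near $-\infty$. By the second, it is negative there. The first inequality now yields \eqref{decay}.

It follows from \eqref{PII} and \eqref{decay} that
\[
u-\frac\alpha x=\Big(\frac{u'}{x}\Big)'+\frac{u'}{x^2}-\frac{2u^3}{x}=\Big(\frac{u'}{x}\Big)'+O(|x|^{-7/4}),\qquad\frac{u'}{x}\to0.
\]
Thus the integral of $u-\alpha/x$ converges at both ends, and $\alpha/x$ is odd.
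\end{proof}

\section{Asymptotic analysis of the functions $a_\pm$ and $b_\pm$ at the origin}

\begin{proposition}\label{prop-zero}
Locally uniformly in $x$,
\begin{equation}\label{zero}
\lim_{\kappa\to0^+}a_\pm(i\kappa,x)\,b_\mp(i\kappa,-x)=\frac{c\mp k}{c}\,e^{\pm v(x)}.
\end{equation}
\end{proposition}

\begin{proof}
Let first $x=0$. The matrix $\cA$ has at most a simple pole at $\lambda=0$. Its residue $-\alpha\sigma_2$ has the eigenvalues $\pm\alpha$, which do not differ by a nonzero integer. By the Frobenius theorem \cite[Chapter 4, Theorem 4.1]{CL}, $\hat\Phi(\lambda)=(I+O(\lambda))\lambda^{-\alpha\sigma_2}C$ with a constant matrix $C$. In view of \eqref{eig},
\[
\lambda^{\mp\alpha}(1,\pm i)\,\hat\Phi(\lambda)=(1,\pm i)\,C+O(|\lambda|^{1-2\beta}).
\]
Hence, by \eqref{rows2}, the limits
\[
A_\pm:=\lim\,(-i\lambda)^{\mp\alpha}a_\pm(\lambda,0),\qquad B_\pm:=\lim\,(-i\lambda)^{\mp\alpha}b_\pm(\lambda,0)
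\]
exist as $\lambda\to0$ in $\overline{\C_+}$, the powers being principal. Letting $\lambda\to0$ along the positive axis in \eqref{jump}, and along the imaginary axis in \eqref{det}, we obtain
\[
B_\pm=\big(e^{\pm i\pi\alpha}\pm(k-i\sin(\pi\alpha))\big)A_\pm=(c\pm k)A_\pm,\qquad A_+B_-+A_-B_+=2.
\]
Therefore $A_+A_-=1/c$ and $A_\pm B_\mp=(c\mp k)/c$.

By \eqref{ode}, the pairs $f_\pm=\kappa^{\mp\alpha}a_\pm(i\kappa,x)$ and $g_\pm=\kappa^{\mp\alpha}b_\pm(i\kappa,x)$ solve the systems
\[
f_\pm'=(\pm u+\kappa)f_\pm-\kappa^{1\mp2\alpha}f_\mp,\qquad g_\pm'=(\pm u-\kappa)g_\pm+\kappa^{1\mp2\alpha}g_\mp.
\]
As $\kappa\to0^+$, we have $\kappa^{1\mp2\alpha}\to0$ and the values at $x=0$ converge. By continuous dependence, $f_\pm$ and $g_\pm$ tend locally uniformly to $A_\pm\exp(\pm\int_0^xu)$ and $B_\pm\exp(\pm\int_0^xu)$. This gives \eqref{zero}.
\end{proof}

\section{Proof of Theorems \ref{th-real} and \ref{th-imag}}

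For $\kappa>0$ and $x\ge0$, let
\[
F_\pm(x):=e^{-\kappa x}a_\pm(i\kappa,x),\qquad G_\pm(x):=e^{-\kappa x}b_\pm(i\kappa,-x).
\]
By Lemma \ref{lem-axis}, these functions decay exponentially as $x\to+\infty$. The equation \eqref{ode} at $\lambda=i\kappa$ and $\lambda=-i\kappa$ gives
\begin{equation}\label{FG}
F_\pm'=\pm u(x)F_\pm-\kappa F_\mp,\qquad G_\pm'=\mp u(-x)G_\pm-\kappa G_\mp.
\end{equation}
We introduce the tail $R(x):=v_\infty-v(x)$ and the functions
\[
W:=e^RF_+G_--e^{-R}F_-G_+,\qquad Q:=F_+G_++F_-G_-.
\]
Since $R'=-u(x)-u(-x)$, the potential cancels when $W$ is differentiated:
\[
W'=-2\kappa\,Q\sinh R.
\]
Put $\ve(x):=\sup_{y\ge x}|\sinh R(y)|$. This quantity does not depend on $\kappa$, and it tends to zero as $x\to+\infty$ by Proposition \ref{prop-conv}. Integrating from $x$ to infinity, we get
\begin{equation}\label{main}
|W(x)|\le2\ve(x)\,\kappa\int_x^\infty|Q(y)|\,dy.
\end{equation}

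In the imaginary case, Lemma \ref{lem-axis} gives
\begin{equation}\label{Qim}
\kappa\int_x^\infty|Q|\,dy\lesssim e^{-2\kappa x}.
\end{equation}
In the real case $F_\pm$ and $G_\pm$ are real by Lemma \ref{lem-basic}, and \eqref{FG} gives
\begin{equation}\label{weyl}
(F_+F_-)'=-\kappa(F_+^2+F_-^2),\qquad(G_+G_-)'=-\kappa(G_+^2+G_-^2).
\end{equation}
Hence, by the Cauchy-Schwarz inequality and \eqref{zero},
\[
\kappa\int_x^\infty|Q|\,dy\le\big(F_+F_-G_+G_-\big)^{1/2}(x)\longrightarrow\frac{(c^2-k^2)^{1/2}}{c},\qquad\kappa\to0^+.
\]
In both cases we may therefore let $\kappa\to0^+$ in \eqref{main}. Using \eqref{zero} and $R+v=v_\infty$, we obtain
\[
\left|(c-k)e^{v_\infty}-(c+k)e^{-v_\infty}\right|\lesssim\ve(x).
\]
The left side does not depend on $x$, so it vanishes, that is,
\begin{equation}\label{square}
\big((c-k)e^{v_\infty}\big)^2=c^2-k^2>0.
\end{equation}
In the real case $v_\infty$ is real, and this proves Theorem \ref{th-real}.

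In the imaginary case it remains to choose the square root in \eqref{square}. Let
\[
D(\kappa,x):=a_+(i\kappa,x)\,b_-(i\kappa,-x).
\]
On the positive imaginary axis $a_-=\bar a_+$ and $b_+=\bar b_-$, so \eqref{det} becomes $\re(a_+b_-)=1$, for every real $x$. Together with Lemma \ref{lem-axis}, this shows that $|a_+|$ and $|b_-|$ are bounded from above and below there. Thus $1\lesssim|D|\lesssim1$. As $R$ is purely imaginary, $W=2ie^{-2\kappa x}\im(e^RD)$. By \eqref{main} and \eqref{Qim}, $\im D\to0$ as $x\to+\infty$, uniformly in $\kappa$. Consequently $|\re D|\gtrsim1$ for all large $x$. Since $D$ is continuous in $\kappa$ and tends to $1$ as $\kappa\to\infty$, it follows that
\begin{equation}\label{positive}
\re D(\kappa,x)\gtrsim1\qquad\text{for all $\kappa>0$ and all large $x$}.
\end{equation}
Letting $\kappa\to0^+$ and then $x\to+\infty$, we find that $\re\big((c-k)e^{v_\infty}\big)>0$. Hence $(c-k)e^{v_\infty}=(c^2-k^2)^{1/2}$, which is \eqref{wz2}. This proves Theorem \ref{th-imag}. \hfill$\square$

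\begin{remark}\label{rem-branch}
In the imaginary case we have, more precisely,
\[
\lim_{x\to+\infty}\int_{-x}^xu(y;\alpha,k)\,dy=i\arctan\left(\frac{\im k}{\cos(\pi\alpha)}\right),
\]
which was known for $\alpha=0$ (see \cite{BBDI}). To see this, fix a large $X$. By \eqref{zero} and (A3), $D$ extends to a continuous function without zeros on the rectangle $[0,\infty]\times[0,X]$, with $D=1$ on the side $\kappa=\infty$. Consider its continuous argument that vanishes on this side. We have $\re D=1$ for $x=0$, and $\re D>0$ for $x=X$ by \eqref{positive}, so on these two sides the argument lies in $(-\pi/2,\pi/2)$. On the side $\kappa=0$ it therefore equals $\operatorname{Arg}(c-k)+\im v(x)$, where $\operatorname{Arg}$ is the principal value. Taking $x=X\to+\infty$, we get $|\operatorname{Arg}(c-k)+\im v_\infty|\le\pi/2$. By \eqref{square} this number is a multiple of $\pi$, and so it is zero.
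\end{remark}

\end{document}
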